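\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf A short proof of Davie's type uniqueness\\ for SDEs with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract:} E. Priola [Ann. Inst. H. Poincar\'e Probab. Statist. 2018] proved that the equation $dX_t=b(t,X_t)\,dt+dL_t$, with $b$ bounded and H\"older continuous in space, is uniquely solvable for almost every path of the L\'evy process $L$. He assumed that strong solutions exist, that they are $L^p$-Lipschitz in the starting point, and that $L_1$ has a moment of some positive order. We give a short proof which needs no stochastic flow and no continuity or c\`adl\`ag criterion. It compares an arbitrary solution with finitely many strong solutions started on a space-time grid, by a union bound and a telescoping sum. The moment assumption turns out to be unnecessary. The regular flow is recovered afterwards, with a H\"older estimate which is uniform in the initial time.

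\section{Introduction}

By a theorem of A.M. Davie \cite{D}, if $W$ is a Wiener process and $b$ is bounded and measurable, then for almost every path of $W$ the equation $dX_t=b(t,X_t)\,dt+dW_t$ has only one solution. No adaptedness is required of the competing solutions. This property, known as {\sl path-by-path uniqueness}, is in general strictly stronger than pathwise uniqueness (see \cite{SW}).

E. Priola \cite{P18} studied the same question for
\begin{equation}\label{SDE}
X_t=x+\int_s^t b(r,X_r)\,dr+L_t-L_s,\qquad t\in[s,T],
\end{equation}
where $L$ is a L\'evy process in $\R^d$ and $b$ is Borel, bounded and $\beta$-H\"older continuous in space, uniformly in time, with $\beta\in(0,1]$. His first assumption is that \eqref{SDE} has strong solutions which are Lipschitz continuous in $x$ in every $L^p(\Omega)$ (Hypothesis \ref{H} below). His second assumption is that $E[|L_1|^\theta]<\infty$ for some $\theta>0$. We prove his main result, \cite[Theorem 1.1]{P18}, from the first assumption alone.

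\begin{theorem}\label{main}
Let Hypothesis \ref{H} hold. Then, for all $\omega$ in one event $\Omega'$ of probability one and for all $x\in\R^d$, there is exactly one $f\in C([0,T];\R^d)$ such that
\begin{equation}\label{ODE}
f(t)=x+\int_0^t b\big(r,f(r)+L_r(\omega)\big)\,dr,\qquad t\in[0,T].
\end{equation}
\end{theorem}

The proof takes up Sections 3 and 4. In Section 5 we also obtain every assertion of the more detailed \cite[Theorem 5.1]{P18}, which covers all initial times and describes the flow. Our H\"older estimate for the flow is uniform in the initial time. This answers the question raised in \cite[Remark 5.3]{P18}, where such an estimate was not expected to hold in general.

Let us recall the earlier arguments. Adapting a uniqueness theorem of van Kampen \cite{VK}, Shaposhnikov \cite{Sh16} observed that if $\phi$ is an almost Lipschitz flow of solutions and $g$ is any solution, then $s\mapsto\phi(s,t,g(s))$ is constant. Priola follows this plan in \cite{P18} (see \cite{P20} for an extension to degenerate equations). Most of his work goes into constructing $\phi$. He uses the Kolmogorov--Chentsov test, a Garsia--Rodemich--Rumsey type lemma, the L\'evy--It\^o decomposition and a c\`adl\`ag criterion for processes with values in a function space. He then concludes by differentiating an $L^1$-valued function.

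The shortest earlier argument that we know, and the closest to ours, is the one given for Wiener noise in Shaposhnikov's note \cite{Sh17}. It needs the H\"older estimate only along finite grids of initial times. However, it still starts from a flow which is continuous in $x$ and obeys the composition law for all $x$ at once, and it obtains the estimate from a variant of Kolmogorov's chaining argument. The recent papers \cite{ALL} and \cite{BLM}, which treat much more singular drifts with Gaussian noise, also construct a H\"older continuous semiflow before proving uniqueness.

In our proof space is discretized together with time, and no flow is constructed. Two solutions leaving the same point are $O(n^{-1-\beta})$ apart after a time $T/n$. Hence nothing is lost by rounding the position to the lattice $n^{-2}\mathbb Z^d$ at each time step. Only polynomially many strong solutions then occur, and a union bound shows that they amplify distances by a factor of at most $n^\eps$. After $n$ steps the total error is of order
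\[
n\cdot n^{\eps}\cdot n^{-1-\beta}=n^{\eps-\beta},
\]
which tends to $0$ if $\eps<\beta$. Each grid is used by itself, so there is no chaining between grids and no random field has to be modified.

Several ingredients are borrowed. The one-step bound \eqref{step2} and the telescoping along a solution come from \cite{Sh16}. The latter is also the classical way to propagate local errors of numerical schemes (see \cite{HNW}). Union bounds over grids are used in \cite{D} and \cite{Sh17}. The pasting of strong solutions in Lemma \ref{restart} is the usual proof of the Markov property (cf. \cite[Lemma 3.3]{P18}). Deriving the flow from path-by-path uniqueness is the order followed by Butkovsky and Mytnik \cite{BM} for the stochastic heat equation. Our proofs do not rely on any result of these works. Besides elementary probability, they use only Carath\'eodory's existence theorem for ODEs.

\section{Notation and assumptions}

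We fix $T>0$ and a L\'evy process $L$ in $\R^d$ on a complete probability space $(\Omega,\F,P)$. For $s\le t$, let $\F_{s,t}$ be the $\sigma$-algebra generated by the null sets and the increments $L_r-L_s$, $r\in[s,t]$. If $s\le u\le t$, then $\F_{s,u}$ and $\F_{u,t}$ are independent and contained in $\F_{s,t}$.

The drift $b:[0,T]\times\R^d\to\R^d$ is a Borel function such that, for some $\beta\in(0,1]$ and $B<\infty$,
\[
|b(t,x)|\le B,\qquad |b(t,x)-b(t,y)|\le B|x-y|^\beta,\qquad t\in[0,T],\ x,y\in\R^d.
\]
The letter $c$ denotes constants which depend only on $d,T,B,\beta$ and may change from line to line. We write $\|g\|_s=\sup_{s\le t\le T}|g(t)|$.

Let $\omega$ be such that $L(\omega)$ is c\`adl\`ag. An {\it $\omega$-solution from $(s,x)$} is a measurable function $g:[s,T]\to\R^d$ satisfying
\begin{equation}\label{om}
g(t)=x+\int_s^t b(r,g(r))\,dr+L_t(\omega)-L_s(\omega)
\end{equation}
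for all $t\in[s,T]$. Such a function is c\`adl\`ag and bounded, and its restriction to $[u,T]$ is an $\omega$-solution from $(u,g(u))$.

Carath\'eodory's theorem (see \cite[Chapter 2]{CL}) states that if $F:[s,T]\times\R^d\to\R^d$ is bounded, measurable in the first variable and continuous in the second, then $f(t)=x+\int_s^tF(r,f(r))\,dr$ has a continuous solution on $[s,T]$. Taking $F(r,y)=b(r,y+L_r(\omega)-L_s(\omega))$, we see that $\omega$-solutions exist from every $(s,x)$.

Let $g,h$ be $\omega$-solutions on $[s,T]$ and put $\delta=|g(s)-h(s)|$. The noise cancels in $g-h$, so $|g(t)-h(t)|\le\delta+\int_s^t|b(r,g(r))-b(r,h(r))|\,dr$. Since $b$ is bounded,
\begin{equation}\label{step1}
|g(t)-h(t)|\le\delta+2B(t-s).
\end{equation}
Inserting this into the same integral and using the H\"older condition, we get
\begin{equation}\label{step2}
|g(t)-h(t)|\le\delta+B(t-s)\big(\delta+2B(t-s)\big)^\beta.
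\end{equation}

A {\it strong solution from $(s,x)$} is a process $(U_t)_{t\in[s,T]}$ such that each $U_t$ is $\F_{s,t}$-measurable and $U(\omega)$ is an $\omega$-solution from $(s,x)$ for almost every $\omega$. The following is Hypothesis 1 of \cite{P18}.

\begin{hypothesis}\label{H}
(i) There is a strong solution from every $(s,x)\in[0,T]\times\R^d$.

\noindent (ii) For each $p\ge2$ there is $C_p<\infty$ such that, for all $s,x,y$ and all strong solutions $U^{s,x}$ from $(s,x)$ and $U^{s,y}$ from $(s,y)$,
\begin{equation}\label{Lp}
E\big[\|U^{s,x}-U^{s,y}\|_s^p\big]\le C_p|x-y|^p .
\end{equation}
\end{hypothesis}

We assume Hypothesis \ref{H} from now on, and choose one strong solution $U^{s,x}$ for each $(s,x)$. No regularity or measurability in $(s,x)$ is required of this choice. By \eqref{Lp} with $x=y$, any strong solution from $(s,x)$ coincides with $U^{s,x}$ on $[s,T]$ almost surely.

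\section{Two lemmas on strong solutions}

We first use \eqref{Lp} to compare strong solutions with different initial times.

\begin{lemma}\label{restart}
For $0\le s\le u\le T$, $x,y\in\R^d$, $p\ge2$ and $\lambda>0$,
\begin{equation}\label{tail}
P\big(\|U^{s,x}-U^{u,y}\|_u>\lambda\,|U^{s,x}_u-y|\big)\le C_p\lambda^{-p}.
\end{equation}
\end{lemma}

\begin{proof}
If $\xi$ is $\F_{s,u}$-measurable and takes countably many values in $\R^d$, put $U^{u,\xi}=\sum_z 1_{\{\xi=z\}}U^{u,z}$. This is almost surely an $\omega$-solution from $(u,\xi(\omega))$, and $U^{u,\xi}_t$ is $\F_{s,t}$-measurable. The family $(U^{u,z})_z$ is independent of $\F_{s,u}$. So, for two such variables $\xi$ and $\eta$, \eqref{Lp} gives
\begin{equation}\label{cond}
E\big[\|U^{u,\xi}-U^{u,\eta}\|_u^p\,\big|\,\F_{s,u}\big]\le C_p|\xi-\eta|^p .
\end{equation}

By rounding $U^{s,x}_u$, choose such variables $\xi_m$ with $|\xi_m-U^{s,x}_u|\le2^{-m}$. Then \eqref{cond} yields $\sum_m E\|U^{u,\xi_{m+1}}-U^{u,\xi_m}\|_u<\infty$. Hence, almost surely, $U^{u,\xi_m}$ converges uniformly on $[u,T]$ to a limit $V$. Each $V_t$ is $\F_{s,t}$-measurable, and since $b$ is bounded and continuous in space, $V$ is almost surely an $\omega$-solution from $(u,U^{s,x}_u)$. The process equal to $U^{s,x}$ on $[s,u]$ and to $V$ on $(u,T]$ is therefore a strong solution from $(s,x)$. It follows that $V=U^{s,x}$ on $[u,T]$ almost surely.

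Take $\xi=\xi_m$ and $\eta=y$ in \eqref{cond}. By Fatou's lemma,
\[
E\big[\|U^{s,x}-U^{u,y}\|_u^p\,\big|\,\F_{s,u}\big]\le C_p|U^{s,x}_u-y|^p .
\]
On $\{U^{s,x}_u=y\}$ the norm on the left thus vanishes almost surely. On the complement we apply Markov's inequality conditionally on $\F_{s,u}$, and \eqref{tail} follows.
\end{proof}

For an integer $n\ge1$, the $n$-th grid consists of the times and points
\[
t_k=kT/n\quad(0\le k\le n),\qquad \Lambda_n=\{z\in n^{-2}\mathbb Z^d:\ |z|\le n\}.
\]
The dependence of $t_k$ on $n$ is left implicit.

\begin{lemma}\label{grid}
There are an event $\Omega'$ of probability one and random integers $N_\eps\ge1$, $\eps\in(0,1)$, such that the following holds for every $\omega\in\Omega'$.

\noindent (i) The path $L(\omega)$ is c\`adl\`ag and $L_0(\omega)=0$. For every point $(t_k,z)$ of every grid, $U^{t_k,z}(\omega)$ is an $\omega$-solution from $(t_k,z)$.

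\noindent (ii) If $\eps\in(0,1)$ and $n\ge N_\eps(\omega)$, then
\begin{equation}\label{lip}
\|U^{t_j,z}-U^{t_k,z'}\|_{t_k}\le n^\eps\,|U^{t_j,z}_{t_k}-z'|,\qquad 0\le j\le k\le n,\quad z,z'\in\Lambda_n .
\end{equation}
\end{lemma}

\begin{proof}
Assertion (i) consists of countably many almost sure conditions. In (ii) it suffices to treat $\eps=1/2,1/3,\dots$ There are at most $(n+1)^2(2n^3+1)^{2d}\le cn^{6d+2}$ quadruples $(j,k,z,z')$. By Lemma \ref{restart} with $\lambda=n^\eps$ and $p=(6d+4)/\eps$, the probability that \eqref{lip} fails for at least one of them is at most $c\,C_p\,n^{-2}$. The Borel--Cantelli lemma gives $N_\eps$.
\end{proof}

\section{Davie's type uniqueness}

This section is deterministic. We fix $\omega\in\Omega'$ and write $U^{t_k,z}$ for $U^{t_k,z}(\omega)$. Let $\pi_n(x)$ be obtained by rounding each coordinate of $x$ towards zero to a multiple of $n^{-2}$. Then $|x-\pi_n(x)|\le\sqrt d\,n^{-2}$, and $\pi_n(x)\in\Lambda_n$ whenever $|x|\le n$.

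\begin{proposition}\label{approx}
Let $\eps\in(0,1)$, $n\ge N_\eps(\omega)$ and $0\le j\le n$. If $g$ is an $\omega$-solution on $[t_j,T]$ with $\|g\|_{t_j}\le n$, then
\begin{equation}\label{app}
\big\|g-U^{t_j,\pi_n(g(t_j))}\big\|_{t_j}\le c\,n^{\eps-\beta}.
\end{equation}
\end{proposition}

\begin{proof}
If $j=n$, the left-hand side is just the rounding error, so let $j<n$. For $j\le k\le n$ put $z_k=\pi_n(g(t_k))\in\Lambda_n$ and $g_k=U^{t_k,z_k}$.

Let $j\le k<n$. We apply \eqref{step2} to $g$ and $g_k$ from time $t_k$, with $\delta\le\sqrt d\,n^{-2}$. Since $\beta\le1$, we get
\begin{equation}\label{local}
|g(t)-g_k(t)|\le c\,n^{-1-\beta},\qquad t\in[t_k,t_{k+1}].
\end{equation}
Taking $t=t_{k+1}$ and adding one rounding error gives $|g_k(t_{k+1})-z_{k+1}|\le c\,n^{-1-\beta}$. Hence, by \eqref{lip},
\begin{equation}\label{next}
\|g_k-g_{k+1}\|_{t_{k+1}}\le c\,n^{\eps-1-\beta}.
\end{equation}
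For $t\in[t_k,t_{k+1}]$ we now have, by \eqref{local} and \eqref{next},
\[
|g(t)-g_j(t)|\le|g(t)-g_k(t)|+\sum_{i=j}^{k-1}|g_{i+1}(t)-g_i(t)|\le n\cdot c\,n^{\eps-1-\beta}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A continuous function $f$ solves \eqref{ODE} if and only if $f+L(\omega)$ is an $\omega$-solution from $(0,x)$. Existence was noted in Section 2. Let $g$ and $h$ be two $\omega$-solutions from $(0,x)$, and apply Proposition \ref{approx} with $j=0$ and $\eps=\beta/2$. For all large $n$, both $g$ and $h$ are within $c\,n^{-\beta/2}$ of the same function $U^{0,\pi_n(x)}$. Hence $g=h$.
\end{proof}

\section{The flow and its dependence on the initial time}

We now deduce \cite[Theorem 5.1]{P18}, again without a moment condition. The assertions are numbered as they are there, and (iii) is strengthened (see Remark \ref{compare}).

\begin{theorem}\label{flow}
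Let Hypothesis \ref{H} hold. There is a jointly measurable map $\phi:[0,T]^2\times\R^d\times\Omega\to\R^d$ such that $(\phi(s,t,x,\cdot))_{t\in[s,T]}$ is a strong solution from $(s,x)$ for every $(s,x)$. For each $\omega\in\Omega'$, the function $\phi(s,t,x)=\phi(s,t,x,\omega)$ has the following properties.

\smallskip
\noindent (i) The map $s\mapsto\phi(s,t,x)$ is c\`adl\`ag on $[0,T]$. For every $M>0$, its one-sided limits are uniform in $t\in[0,T]$ and $|x|\le M$.

\smallskip
\noindent (ii) For all $(s,x)$, we have $\phi(s,t,x)=x$ if $t\le s$, and the restriction of $\phi(s,\cdot,x)$ to $[s,T]$ is an $\omega$-solution from $(s,x)$.

\smallskip
\noindent (iii) For every $\gamma\in(0,1)$ and all $x,y\in\R^d$,
\begin{equation}\label{holder}
\sup_{s,t\in[0,T]}|\phi(s,t,x)-\phi(s,t,y)|\le H_\gamma(\omega)\,(1\vee|x|\vee|y|)^{\gamma}\,|x-y|^{1-\gamma},
\end{equation}
where $H_\gamma$ is a finite random variable which does not depend on $x$ and $y$.

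\smallskip
\noindent (iv) If $0\le s\le r\le t\le T$ and $x\in\R^d$, then $\phi(s,t,x)=\phi(r,t,\phi(s,r,x))$.

\smallskip
\noindent (v) Let $0\le s<\tau\le T$ and $x\in\R^d$. If a measurable function $g:[s,\tau)\to\R^d$ satisfies \eqref{om} for all $t\in[s,\tau)$, then $g=\phi(s,\cdot,x)$ on $[s,\tau)$.
\end{theorem}

\begin{proof}
In Steps I--IV we fix $\omega\in\Omega'$.

\smallskip
\noindent{\it Step I. A stability estimate.} Let $g,h$ be $\omega$-solutions on $[s,T]$, let $\delta=|g(s)-h(s)|$ and let $\eps\in(0,1)$. We claim that
\begin{equation}\label{stab}
\|g-h\|_s\le c\,n^\eps(\delta+n^{-\beta})\qquad\text{for all integers } n\ge N_\eps\vee\|g\|_s\vee\|h\|_s .
\end{equation}
Let $t_j$ be the first time of the $n$-th grid with $t_j\ge s$. By \eqref{step1}, $|g-h|\le\delta+c/n$ on $[s,t_j]$. So $z=\pi_n(g(t_j))$ and $z'=\pi_n(h(t_j))$ satisfy $|z-z'|\le\delta+c/n$, and \eqref{lip} with $k=j$ gives
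\[
\|U^{t_j,z}-U^{t_j,z'}\|_{t_j}\le n^\eps(\delta+c/n).
\]
Adding \eqref{app} for $g$ and for $h$, we obtain \eqref{stab}.

\smallskip
\noindent{\it Step II. Definition of $\phi$ and proof of (ii), (iv), (v).} Take $\delta=0$ and $\eps=\beta/2$ in \eqref{stab} and let $n\to\infty$. This shows that the $\omega$-solution from any $(s,x)$ is unique. We call it $\phi(s,\cdot,x,\omega)$, and we put $\phi(s,t,x,\omega)=x$ for $t<s$. Then (ii) holds by definition and (iv) by uniqueness.

For (v), let $t\in[s,\tau)$. The function equal to $g$ on $[s,t]$ and to $\phi(t,\cdot,g(t))$ on $[t,T]$ is an $\omega$-solution from $(s,x)$. Hence $g(t)=\phi(s,t,x)$.

\smallskip
\noindent{\it Step III. Proof of (iii).} Put $\eps=\beta\gamma$, $\delta=|x-y|$, $\rho=1\vee|x|\vee|y|$ and
\[
A=N_\eps+BT+2\sup_{t\le T}|L_t|\ \ge 1.
\]
For every $s$, the $\omega$-solutions $g$ from $(s,x)$ and $h$ from $(s,y)$ are bounded by $\rho+A\le2A\rho$. If $0<\delta\le1$, we may therefore use \eqref{stab} with $n=\lceil2A\rho\,\delta^{-1/\beta}\rceil$. Since $n^{-\beta}\le\delta$ and $n\le3A\rho\,\delta^{-1/\beta}$, we find
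\[
\|g-h\|_s\le c\,(3A\rho)^{\beta\gamma}\delta^{1-\gamma}\le cA\rho^\gamma\delta^{1-\gamma}.
\]
If $\delta>1$, then \eqref{step1} and $\delta\le2\rho$ give $\|g-h\|_s\le c\,\delta\le c\rho^\gamma\delta^{1-\gamma}$. Thus \eqref{holder} holds with $H_\gamma=cA$.

\smallskip
\noindent{\it Step IV. Proof of (i).} Let $s<T$ and $r\downarrow s$. Then
\[
a_r=B(r-s)+\sup_{s\le t\le r}|L_t-L_s|\to0 .
\]
For $t\le r$ we have $\phi(r,t,x)=x$ and $|\phi(s,t,x)-x|\le a_r$. For $t\ge r$, (iv) gives $\phi(s,t,x)=\phi(r,t,x')$ with $x'=\phi(s,r,x)$ and $|x'-x|\le a_r$. By \eqref{holder}, $\phi(r,t,x)\to\phi(s,t,x)$ uniformly in $t\in[0,T]$ and $|x|\le M$.

Now let $s>0$ and $r\uparrow s$. Since the left limit $L_{s-}$ exists,
\[
a'_r=B(s-r)+\sup_{r\le t<s}|L_t-L_r|\to0 .
\]
For $t<s$ we have $|\phi(r,t,x)-x|\le a'_r$. For $t\ge s$, (iv) gives $\phi(r,t,x)=\phi(s,t,x')$ with $x'=\phi(r,s,x)$ and $|x'-(x+L_s-L_{s-})|\le a'_r$. By \eqref{holder}, $\phi(r,t,x)$ converges, uniformly in $t\in[0,T]$ and $|x|\le M$, to
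\[
\phi(s-,t,x)=\begin{cases}x,& t<s,\\ \phi(s,t,x+L_s-L_{s-}),& t\ge s.\end{cases}
\]

\smallskip
\noindent{\it Step V. Measurability.} Outside $\Omega'$ we set $\phi(s,t,x,\omega)=x$ and $H_\gamma=0$. For fixed $(s,x)$, Step II shows that $\phi(s,\cdot,x,\omega)=U^{s,x}(\omega)$ on $[s,T]$ for almost every $\omega$. Hence $\phi(s,t,x,\cdot)$ is $\F_{s,t}$-measurable for $t\ge s$, and this process is a strong solution.

For every $\omega$, the map $\phi$ is continuous in $x$, right-continuous in $t$ and right-continuous in $s$. It is therefore an iterated pointwise limit of the maps obtained by rounding $x$ to a lattice and rounding $t$ and $s$ upwards to grid times. Each of these maps is jointly measurable, and so is $\phi$.
\end{proof}

\begin{remark}\label{compare}
For an integer $m>2d$, assertion (iii) of \cite[Theorem 5.1]{P18} bounds $\sup_t|\phi(s,t,x)-\phi(s,t,y)|$ by
\[
V_m(s,\omega)\,(1\vee|x|\vee|y|)^{\frac{2d+1}{m}}\,|x-y|^{1-\frac{2d}{m}},
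\]
where $V_m$ is measurable and $\int_0^TV_m(s,\omega)\,ds<\infty$. By \eqref{holder} one can take $V_m(s,\omega)=H_{2d/m}(\omega)$, which does not depend on $s$. In particular, the uniform estimate discussed in \cite[Remark 5.3]{P18} holds for every H\"older exponent smaller than $1$.
\end{remark}

\begin{remark}
Stationarity of the increments was never used. Theorems \ref{main} and \ref{flow} thus hold, under Hypothesis \ref{H}, for any c\`adl\`ag process $L$ with independent increments and $L_0=0$. Moreover, Theorem \ref{main} needs \eqref{Lp} for only one exponent $p>(6d+3)/\beta$. Indeed, it is enough to use Lemma \ref{grid} and Proposition \ref{approx} with a single $\eps$ such that $(6d+3)/p<\eps<\beta$.
\end{remark}

\begin{remark}
Corollaries 5.4 and 5.5 of \cite{P18} deal with locally H\"older drifts, and Theorem 6.8 of \cite{P18} deals with stable type noise. Their proofs use the moment condition only in order to apply \cite[Theorem 5.1]{P18}. By Theorem \ref{flow}, this condition can be removed from those statements too.
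\end{remark}

\end{document}
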